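\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\LL}{\mathbb L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\HH}{\mathrm{HH}}
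\newcommand{\HC}{\mathrm{HC}^-}
\newcommand{\DR}{\mathbb L\widehat{\mathrm{DR}}}
\newcommand{\SF}{\mathbf S_{\Fil}}
\newcommand{\bMap}{\mathbf{Map}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\colim}{colim}

\title[A universal HKR theorem for stacks and homotopy types]{A universal Hochschild--Kostant--Rosenberg theorem for all Artin stacks and all finite homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moulinos, Robalo and To\"en degenerate the loop space of a derived affine scheme to its shifted tangent bundle by filtering the affinization of the circle. We show that such a filtration exists before affinization, and on every finite homotopy type $K$. For any derived Artin stack $X$ over any ring, it degenerates the whole mapping stack $\bMap(K,X)$ to a stack determined by $X$ and the cohomology ring of $K$. For the circle, this extends the HKR filtration, the filtered circle action and the filtration on negative cyclic homology to all higher Artin stacks. For connected $K$ over a field, we prove that the filtration splits for all affine $X$ exactly when $K$ is formal, in characteristic zero, or acyclic, in characteristic $p$.
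\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universal Hochschild--Kostant--Rosenberg (HKR) theorem of \cite{MRT} concerns maps from the circle to an affine scheme. This paper removes both restrictions. We attach to each finite homotopy type $K$ a filtered stack $K_{\Fil}$. Its underlying stack is $K$ itself, and its associated graded is built from the cohomology ring of $K$. Mapping $K_{\Fil}$ to an arbitrary derived Artin stack gives an HKR filtration.

\subsection{The filtered circle and its range of validity}

A filtered stack is a stack over $\Theta=[\mathbb A^1/\Gm]$. In \cite[Theorem 1.2.1]{MRT}, Witt vectors are used to build a filtered group scheme $\mathsf H$ over $\Z_{(p)}$ such that $B\mathsf H$ is a filtration on the affinization of $S^1$. For a derived affine scheme $X$, \cite[Theorem 1.2.4]{MRT} says that $\bMap(B\mathsf H,X)$ is a filtration on the loop stack $\cL X$ with associated graded $T[-1]X$. Functions on it give the HKR filtration, and their fixed points relate negative cyclic homology to derived de Rham cohomology. Raksit \cite{Rak} obtained these results independently, and over $\Z$. Two things are left out.

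\begin{enumerate}[A)]
\item \emph{Stacks.} The theorem is false for $X=B\Gm$. Over $\Q$ both fibres of $B\mathsf H$ are $B\Ga$, and $\bMap(B\Ga,B\Gm)$ has a single rational point up to isomorphism. But $\cL X=\Gm\times B\Gm$ and $T[-1]X=\Ga\times B\Gm$.
\item \emph{Other sources.} In \cite[\S1.2]{MRT} the authors predict that the affinization of every finite complex $K$ has a canonical filtration with associated graded $\Spec H^*(K,\Z)$, at least if the cohomology is torsion free.
\end{enumerate}

\subsection{The results of this paper}

Fix a principal ideal domain $\Lambda$ of coefficients. The choice $\Lambda=\Z$ covers all base rings. The statements involve a class of morphisms called \emph{pinching equivalences} (Definition \ref{def:pinch}). Such a morphism induces an equivalence on mapping stacks into every Artin stack.

\begin{theorem}[See Propositions \ref{prop:functor}, \ref{prop:gr}, \ref{prop:products} and Theorem \ref{thm:circle}]\label{thmA}
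To each finite simplicial set $K$ is attached, functorially, a filtered stack $K_{\Fil}$ over $\Lambda$ with the following properties.
\begin{enumerate}[(i)]
\item Its underlying stack is the constant stack $K$. Weak equivalences in $K$ induce pinching equivalences.
\item Its associated graded is pinching equivalent to a stack $\Spf H$ which depends only on the graded ring $H=H^*(K,\Lambda)$. Torsion in $H$ is allowed.
\item The map $(K\times K')_{\Fil}\to K_{\Fil}\times_\Theta K'_{\Fil}$ is a pinching equivalence if and only if $\Tor_1^\Lambda(H^*(K,\Lambda),H^*(K',\Lambda))=0$.
\item There is a filtered abelian group $\Z_{\Fil}$, with underlying group $\Z$, and a pinching equivalence $(\Delta^1/\partial\Delta^1)_{\Fil}\to\SF:=B\Z_{\Fil}$.
\end{enumerate}
\end{theorem}

Affinizing $K_{\Fil}$ gives the filtration predicted in B), without the torsion hypothesis (Corollary \ref{cor:affinization}). Affinizing $\SF$ gives back $B\mathsf H$ (Remark \ref{rem:MRT}). For a stack $X$ write $\HH(X)=\cO(\cL X)$ and $\HC(X)=\HH(X)^{hS^1}$. Here is the main theorem.

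\begin{theorem}[See Theorems \ref{thm:geometric}, \ref{thm:functions} and \ref{thm:cyclic}]\label{thmB}
Let $k$ be any simplicial commutative $\Lambda$-algebra and $X$ any derived Artin $n$-stack over $k$. Let $K$ be a finite homotopy type and $H=H^*(K,\Lambda)$.
\begin{enumerate}[(i)]
\item The filtered stack $\bMap_\Theta(K_{\Fil},X)$ is Artin. Its underlying stack is $\bMap(K,X)$ and its associated graded is $\bT_HX:=\bMap(\Spf H,X)$. For $K=S^d$ with $d\geq1$, the latter is $T[-d]X$.
\item For $K=S^1$, loop rotation extends to an action of $\SF$. More generally, let a group $G$ act on $K$, where $G$ is a finite homotopy type with $H^*(G,\Lambda)$ torsion free. Then its action extends to an action of a filtered group stack pinching equivalent to $G_{\Fil}$.
\item Global functions give an exhaustive multiplicative $\N$-indexed filtration on $\cO(\bMap(K,X))$, whose graded pieces are the homogeneous functions on $\bT_HX$. In particular $\gr^j\HH(X)\simeq R\Gamma(X,\wedge^j\LL_{X/k})[j]$.
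\item The fixed points of $\SF$ form a filtered algebra $\HC_{\Fil}(X)$, with graded pieces $\DR^{\geq j}(X/k)[2j]$, whose underlying object maps to $\HC(X)$. This map is an equivalence if $X$ is a classical local complete intersection over a discrete ring $k$.
\end{enumerate}
\end{theorem}

No condition is imposed on the diagonal of $X$, on its stabilizers, or on its size. The last result determines when the filtration is a grading. It extends \cite[Theorem 1.2.1(iv)]{MRT} and gives the converse. We write $A\otimes K=\cO(\bMap(K,\Spec A))$ for higher Hochschild homology.

\begin{theorem}[See \S\ref{sec:split}]\label{thmC}
Let $k=\Lambda$ be a field and $K$ a connected finite homotopy type. The following are equivalent.
\begin{enumerate}[(i)]
\item The filtered stack $\bMap_\Theta(K_{\Fil},X)$ is split, naturally in the derived affine scheme $X$.
\item The spectral sequence of the filtration on $A\otimes K$ degenerates for every simplicial commutative $k$-algebra $A$.
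\item Either $k$ has characteristic zero and $K$ is rationally formal, or $\widetilde H^*(K,k)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thmB} has two limitations, and neither can be removed. The torsion hypothesis on $G$ is needed over $\Z$, already for $SO(3)$ (Example \ref{ex:SO3}). The filtration in (iii) is complete for affine $X$, but not for all stacks (\S\ref{sec:examples}).
\end{remark}

The proofs use neither Witt vectors nor Tannaka duality. The stack $K_{\Fil}$ is obtained from the constant family $K\times\Theta$ by pinching a thickening of the special fibre onto an infinitesimal object. Artin stacks respect such pinchings. Comparisons of mapping stacks are thereby reduced to comparisons of filtered complexes (Theorem \ref{thm:invariance}).

\medskip
\noindent\textbf{Relation with earlier work.}
For geometric stacks in characteristic zero, Ben-Zvi and Nadler \cite{BZN} identify the formal completions of $\cL X$ and $T[-1]X$. Fu, Porta, Scherotzke and Sibilla \cite{FPSS} prove an HKR theorem for strongly tame Deligne--Mumford stacks.

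The results closest to the case $K=S^1$ of Theorem \ref{thmB} rest on Tannaka duality. Mundinger \cite{Mun} identifies $T[-1]X$ with maps out of the classifying stack of the Cartier dual of $\Ga$, for Tannakian $X$. That classifying stack is the associated graded of $\SF$. Bouaziz and Khan \cite{BK} define loop spaces of perfect stacks by tensor functors, and construct an HKR filtration and a generalized filtered circle for them. We claim no novelty for the group $\Z_{\Fil}$ itself. The deformation to the normal bundle of Hekking, Khan and Rydh \cite{HKRy}, applied to $X\to\cL X$, is a family with the same two fibres as ours; the filtered circle action is not part of that construction.

The idea of using the Postnikov filtration on cochains as a filtered derived ring is Raksit's \cite{Rak}. The existence of the filtration in Corollary \ref{cor:affinization} also follows from his work. What is new for general $K$ is the lift to $K$ itself, its invariance for maps into Artin stacks, and Theorem \ref{thmC}. Other filtrations on higher Hochschild homology were studied by Pirashvili \cite{Pir} and Glasman \cite{Gla}, and filtered spheres by Moulinos \cite{Mou}. For $K=S^1$ in characteristic $p$, non-degeneration is due to Antieau, Bhatt and Mathew \cite{ABM}. Pinching goes back to Ferrand \cite{Fer}; see \cite{AHHR} for algebraic $1$-stacks.

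\begin{notation}\hfill
\begin{enumerate}[a)]
\item Rings are simplicial commutative $\Lambda$-algebras. Their tensor products, and the functors $\Sym^j$ and $\wedge^j$, are derived. Cosimplicial modules and algebras are levelwise discrete, and their tensor product is the ordinary levelwise one.
\item Stacks are derived stacks for the \'etale topology, with the conventions on universes of \cite{HAG}. \emph{Artin} means $n$-geometric for some $n$ in the sense of \cite{HAG}. For $Y\to Z$ over $\Lambda$ and $X$ over $k$, the points of $\bMap_Z(Y,X)$ over $\Spec R\to Z_k$ are the $k$-morphisms $Y\times_Z\Spec R\to X$.
\item For a graded ring $A$ put $\langle A\rangle=[\Spec A/\Gm]$ and $X\langle A\rangle=\Map(\langle A\rangle,X)$. For a cosimplicial graded ring, $\langle A^\bullet\rangle$ is the geometric realization of the $\langle A^m\rangle$. Thus $\Theta=\langle\Lambda[t]\rangle$, with $t$ of degree $1$. We view $t$ as a section of a line bundle $\cO(1)$.
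\item For $Y\to\Theta$, the underlying stack $Y^u$ is the fibre at $t=1$, and the associated graded $Y^{\gr}$ is the restriction to $B\Gm$. We call $Y$ \emph{split} if it is pulled back along $\Theta\to B\Gm$. The filtered algebra $\cO_{\Fil}(Y)$ has terms $F^j=R\Gamma(Y,\cO(-j))$ and transition maps $t$. The Koszul sequence of $t$ gives $\gr^j=R\Gamma(Y^{\gr},\cO(-j))$, the functions of \emph{weight} $j$.
\end{enumerate}
\end{notation}

\section{Pinching, Artin Stacks and Filtered Simplicial Sets}

\subsection{Excision for Artin stacks}

\begin{definition}\label{def:pinch}
A \emph{pinching square} is a cartesian square of rings $A\simeq B\times_DC$ such that $\pi_0B\to\pi_0D$ is surjective and $\pi_0C\to\pi_0D$ is finite. A stack is \emph{excisive} if it takes pinching squares to cartesian squares. A morphism of stacks $Y\to Y'$ is a \emph{pinching equivalence} if $\Map(Y',X)\to\Map(Y,X)$ is an equivalence for every excisive $X$.
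\end{definition}

A pinching square is also cartesian in $A$-modules, so it remains a pinching square after any base change $A\to R$. The exact sequence $\pi_0A\to\pi_0B\oplus\pi_0C\to\pi_0D\to0$ shows that $\pi_0B$, $\pi_0C$ and $\pi_0D$ are finite over $\pi_0A$.

By \cite[5.5.4.15]{HTT}, the inclusion of excisive stacks has a left adjoint $L$, and pinching equivalences form the strongly saturated class generated by the maps
\begin{equation}\label{eq:generators}
\Spec B\amalg_{\Spec D}\Spec C\longrightarrow\Spec A.
\end{equation}
In particular they are stable under colimits and satisfy two-out-of-three.

\begin{lemma}\label{lem:lift}
Let $R\to B$ be finite on $\pi_0$, and let $V$ be an Artin stack, smooth and surjective over $\Spec B$.
\begin{enumerate}[(a)]
\item \'Etale locally on $R$, the stack $V$ has a section over $B$.
\item Let $B\to D$ be surjective on $\pi_0$. \'Etale locally on $R$, any section over $D$ extends over $B$.
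\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $V$ is affine. It is finitely presented, so we may assume that $R$ is strictly henselian local. Then $B$ is a finite product of strictly henselian local rings, and we may assume that there is one factor. Now (a) is clear. In (b) we may assume $D\neq0$, so that $D$ is local with the same residue field as $B$. The given section factors through an open part of $V$ which is \'etale over some $\mathbb A^r_B$. Lift its $r$ coordinates to $B$ and pull back along the resulting point of $\mathbb A^r_B$. This reduces us to $V$ \'etale over $B$. Sections over $B$ and sections over $D$ then both identify with sections over the residue field.

In general, a finite part $W$ of a smooth atlas of $V$ is affine and surjects onto $\Spec B$. This proves (a). For (b), apply (a) to $R\to D$ and the pullback of the atlas along the given section. After localizing on $R$ and enlarging $W$, the section lifts to $W$, and the affine case applies.
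\end{proof}

\begin{proposition}\label{prop:excisive}
Every Artin stack is excisive.
\end{proposition}

\begin{proof}
Fix a pinching square. Replacing $X$ by $X\times\Spec A$, we work over $A$. For an $A$-algebra $R$ put
\[
\Phi X(R)=X(B_R)\times_{X(D_R)}X(C_R).
\]
We show by induction on $n$, for all squares at once, that the map of stacks $X\to\Phi X$ is an equivalence if $X$ is $n$-geometric. This is clear for affine $X$. It follows for disjoint unions of affine schemes, whose functors of points are filtered colimits of affine ones.

For $x,y\in X(R)$, the stack of paths from $x$ to $y$ is $(n-1)$-geometric over $R$. By induction $X\to\Phi X$ is therefore a monomorphism. Let $U\to X$ be a smooth atlas, with $U$ a disjoint union of affine schemes. Since $U\simeq\Phi U$, it remains to see that $\Phi U\to\Phi X$ is an epimorphism. Take a point of $\Phi X(R)$, with components $x_B$ and $x_C$. By Lemma \ref{lem:lift}(a), $x_C$ lifts to $U$ locally on $R$. Restricting the lift gives a section over $D_R$ of $U\times_{X,x_B}\Spec B_R$. By Lemma \ref{lem:lift}(b) this section extends over $B_R$, locally on $R$. We obtain the required point of $\Phi U$.
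\end{proof}

\begin{lemma}\label{lem:basechange}
Let $Z$ be $\Theta$ or $B\Gm$, and let $f$ be a pinching equivalence of stacks over $Z$. Then $f\times_ZZ'$ is a pinching equivalence for every $Z'\to Z$. Moreover:
\begin{enumerate}[(a)]
\item $\bMap_Z(f,X)$ is an equivalence for every Artin stack $X$ over $k$;
\item $L$ preserves finite products over $Z$;
\item $f$ induces an equivalence on $R\Gamma(-,\cO(j))$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Z$ is excisive, a stack over $Z$ is local for the maps \eqref{eq:generators} lying over $Z$ if and only if it is excisive. Hence $f$ belongs to the strongly saturated class that these maps generate among stacks over $Z$. Base change preserves colimits. If $Z'$ is an affine scheme, then $Z'\to Z$ is affine, so base change also preserves the maps \eqref{eq:generators}. A general $Z'$ is a colimit of affine schemes. This proves the first claim, and (a) follows by Proposition \ref{prop:excisive}.

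For (b), the map $Y_1\times_ZY_2\to LY_1\times_ZLY_2$ is a pinching equivalence with excisive target. For (c), the functor in question takes colimits to limits and inverts the maps \eqref{eq:generators}.
\end{proof}

\subsection{The invariance theorem}

We write $NM$ for the normalized cochain complex of a cosimplicial module $M$. We say that $M$ has \emph{dimension} $\leq n$ if $N^mM=0$ for $m>n$. We treat infinitesimal objects first.

\begin{lemma}\label{lem:infinitesimal}
Let $A^\bullet\to B^\bullet$ be a quasi-isomorphism of cosimplicial graded $\Lambda$-algebras. Assume that both have finite dimension, are levelwise finite over $\Lambda$, lie in degrees $0,\dots,e$ for some $e$, and equal $\Lambda$ in degree $0$. Then $\langle B^\bullet\rangle\to\langle A^\bullet\rangle$ is a pinching equivalence.
\end{lemma}

\begin{proof}
Let $X$ be excisive. Write $(-)_{\leq n}$ for the quotient of a nonnegatively graded ring by its part of degree $>n$. For $A=A^m$ and $n\geq1$ put
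\[
E=(\Lambda\otimes_{A_{\leq n}}A_{\leq n-1})_{\leq n}.
\]
The module $\Lambda\otimes_{A_{\leq n}}A_n$ vanishes in degrees $<n$ and is $A_n$ in degree $n$. So $E$ is $\Lambda$ in degree $0$, is $A_n[1]$ in degree $n$, and vanishes otherwise. Such a ring is naturally the trivial square-zero extension $\Lambda\oplus A_n[1]$, since both receive an equivalence from $\Sym(E_n)_{\leq n}$. The maps $A_{\leq n}\to A_{\leq n-1}$ and $\Lambda\to E$ have the same fibre. We thus get a pinching square $A_{\leq n}\simeq A_{\leq n-1}\times_E\Lambda$, natural in $A$. Totalizing,
\[
X\langle A^\bullet_{\leq n}\rangle\simeq X\langle A^\bullet_{\leq n-1}\rangle\times_{X\langle\Lambda\oplus A^\bullet_n[1]\rangle}X\langle\Lambda\rangle .
\]
By induction on $n$, it suffices to show that $X\langle\Lambda\oplus A_n^\bullet[1]\rangle\to X\langle\Lambda\oplus B_n^\bullet[1]\rangle$ is an equivalence. We check this on the fibre over a point $x\in X\langle\Lambda\rangle$.

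For a connective perfect $\Lambda$-module $M$, placed in degree $n$, let $T(M)$ be the fibre of $X\langle\Lambda\oplus M\rangle$ over $x$. Then $T(0)=*$, and $T(M)\simeq\Omega T(M[1])$ by excision. By \cite[1.4.2.13]{HA}, the formula $\widetilde T(M)=(T(M[j]))_{j\gg0}$ defines an exact functor from perfect complexes to spectra, and $T=\Omega^\infty\widetilde T$. An exact functor commutes with the totalization of a cosimplicial object of finite dimension. Our fibre is therefore $\Omega^\infty\widetilde T(NA_n[1])$, and likewise for $B$. This is invariant under quasi-isomorphism.
\end{proof}

\begin{definition}
Let $K$ be a finite simplicial set, and $C^\bullet=C^\bullet(K)$ the cosimplicial algebra of $\Lambda$-valued functions on its simplices. A \emph{filtration} on $K$ is a chain of cosimplicial submodules
\[
H^0(K,\Lambda)=F_0\subset F_1\subset\dots\subset F_e=F_{e+1}=\dots=C^\bullet
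\]
with $F_aF_b\subset F_{a+b}$ and with levelwise free quotients $\gr_n=F_n/F_{n-1}$. We put
\[
\cR^\bullet=\bigoplus_{n\geq0}F_n\,t^n\subset C^\bullet[t],\qquad K_F=\langle\cR^\bullet\rangle\longrightarrow\Theta .
\]
A morphism $(K,F)\to(K',F')$ is a simplicial map $f$ with $f^*F'_n\subset F_n$. It induces a map $K_F\to K'_{F'}$.
\end{definition}

Each $\cR^m$ is finite free over $\Lambda[t]$. Hence $K_F^u$ is the constant stack $K$, and $K_F^{\gr}=\langle\gr\, C^\bullet\rangle$.

\begin{theorem}\label{thm:invariance}
Let $f\colon(K,F)\to(K',F')$ be a morphism. Assume that $f$ is a weak equivalence and that each $F'_n\to F_n$ is a quasi-isomorphism. Then $K_F\to K'_{F'}$ is a pinching equivalence.
\end{theorem}

\begin{proof}
Using the idempotents of $F_0$, we may assume that $K$ and $K'$ are connected. Choose $e\geq1$ at which both filtrations have stabilized. Then $t^eC^\bullet[t]$ is an ideal of both $\cR^\bullet$ and $C^\bullet[t]$. So at each level we have a pinching square
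\[
\cR^\bullet=C^\bullet[t]\times_{C^\bullet[t]/t^e}\cR^\bullet_{\leq e-1}.
\]
For an excisive stack $X$ this gives
\[
\Map(K_F,X)\simeq\Map\big(K,X\langle\Lambda[t]\rangle\big)\times_{\Map(K,\,X\langle\Lambda[t]/t^e\rangle)}X\langle\cR^\bullet_{\leq e-1}\rangle .
\]
The two spaces of maps out of $K$ depend only on its homotopy type. Lemma \ref{lem:infinitesimal} applies to the remaining term.
\end{proof}

\section{Filtered Homotopy Types}

We use two standard facts about cosimplicial modules. They follow from the Eilenberg--Zilber theorem and the Dold--Kan correspondence.
\begin{enumerate}[({D}1)]
\item If $M$ and $M'$ have dimensions $\leq a$ and $\leq b$, then $M\otimes M'$ has dimension $\leq a+b$, and $H^{a+b}(M\otimes M')=H^aM\otimes H^bM'$.
\item Let $\mathsf{DK}(P,n)$ be the cosimplicial module with normalized complex $P[-n]$. If $M$ has dimension $\leq n$, then $\Hom(M,\mathsf{DK}(P,n))=\Hom(H^nM,P)$.
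\end{enumerate}

\subsection{The stack $K_{\Fil}$}

\begin{construction}
Let $F_n\subset C^\bullet(K)$ be the largest cosimplicial submodule of dimension $\leq n$. Its normalized complex is the truncation $N^0\to\dots\to N^{n-1}\to Z^n$, where $Z^n$ denotes the cocycles. By (D1) we have $F_aF_b\subset F_{a+b}$. The normalized complex of $\gr_n$ is the inclusion of the $n$-coboundaries in $Z^n$, placed in degrees $n-1$ and $n$. It consists of free modules, and its only cohomology is $H^n(K,\Lambda)$, in degree $n$. We call $F$ the \emph{canonical filtration} and put $K_{\Fil}=K_F$. This is functorial in $K$.
\end{construction}

\begin{proposition}\label{prop:functor}
The functor $K\mapsto K_{\Fil}$ takes weak equivalences to pinching equivalences. The assignment $K\mapsto LK_{\Fil}$ extends to a functor on the $\infty$-category of spaces.
\end{proposition}

\begin{proof}
The first claim is a case of Theorem \ref{thm:invariance}. Extend $K\mapsto K_{\Fil}$ to all simplicial sets by filtered colimits. A pushout of a horn inclusion is a filtered colimit of such pushouts between finite simplicial sets, so it goes to a pinching equivalence. Taking transfinite compositions and retracts, the same holds for all trivial cofibrations. By Ken Brown's lemma it holds for all weak equivalences.
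\end{proof}

\begin{remark}[Uniqueness]
Let $F'$ be any filtration on $K$ such that $\gr'_n$ has cohomology only in degree $n$. Then $F'_n$ has no cohomology above degree $n$, and has that of $K$ in degrees $\leq n$. The inclusions of $F_n\cap F'_n$ in $F_n$ and in $F'_n$ are therefore quasi-isomorphisms. Applying Theorem \ref{thm:invariance} to the filtration $F\cap F'$ gives $LK_{F'}\simeq LK_{\Fil}$.
\end{remark}

\subsection{The associated graded of $K_{\Fil}$}

\begin{construction}
Let $H$ be a nonnegatively graded, graded-commutative $\Lambda$-algebra. Put $H^\Delta=\bigoplus_n\mathsf{DK}(H^n,n)$. By (D1) and (D2) there is a unique map $H^\Delta_a\otimes H^\Delta_b\to H^\Delta_{a+b}$ inducing the product of $H$. By the same uniqueness, these maps make $H^\Delta$ a cosimplicial commutative algebra. We define the graded stack $\Spf H=\langle H^\Delta\rangle$.
\end{construction}

\begin{proposition}\label{prop:gr}
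For $H=H^*(K,\Lambda)$ there is a natural pinching equivalence $\Spf H\to K_{\Fil}^{\gr}$.
\end{proposition}

\begin{proof}
By (D2), the identity of $H^n$ defines a quasi-isomorphism $\gr_n\to H_n^\Delta$. The two resulting maps $\gr_a\otimes\gr_b\to H^\Delta_{a+b}$ both induce the cup product, so they agree by (D1) and (D2). Thus $\gr\,C^\bullet\to H^\Delta$ is a map of algebras. Apply Lemma \ref{lem:infinitesimal} to each component of $K$.
\end{proof}

Write $\Spec^\Delta$ for the affine stack of a cosimplicial algebra \cite{Toe}. Since $\cR^\bullet$ is levelwise free over $\Lambda[t]$, the quasi-isomorphism just constructed gives the prediction of \cite{MRT}.

\begin{corollary}\label{cor:affinization}
The filtered stack $[\Spec^\Delta\cR^\bullet/\Gm]$ has underlying stack the affinization $\Spec^\Delta C^\bullet(K)$, and associated graded $\Spec^\Delta H^\Delta$.\qed
\end{corollary}

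\subsection{Products and group structures}

\begin{proposition}\label{prop:products}
Let $K$ and $K'$ be finite simplicial sets with cohomology rings $H$ and $H'$. The map $(K\times K')_{\Fil}\to K_{\Fil}\times_\Theta K'_{\Fil}$ is a pinching equivalence if and only if $\Tor_1^\Lambda(H,H')=0$.
\end{proposition}

\begin{proof}
Geometric realization commutes with products over $\Theta$. The target is therefore the stack attached to the tensor product filtration on $C^\bullet(K\times K')=C^\bullet(K)\otimes C^\bullet(K')$. By (D1) this filtration is contained in the canonical one. On $\gr_n$ the inclusion induces
\[
\bigoplus_{a+b=n}(H^a\otimes^{\mathbb L}H'^b)[-n]\longrightarrow H^n(K\times K',\Lambda)[-n].
\]
By the K\"unneth formula, these maps are all quasi-isomorphisms exactly when $\Tor_1^\Lambda(H,H')=0$. Conclude by Theorem \ref{thm:invariance} in one direction, and by Lemma \ref{lem:basechange}(c) in the other.
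\end{proof}

\begin{corollary}\label{cor:groups}
Let $G$ be a group in spaces which is a finite homotopy type, with $H^*(G,\Lambda)$ torsion free. Then $LG_{\Fil}$ is a filtered group stack. An action of $G$ on a finite homotopy type $K$ extends to an action of $LG_{\Fil}$ on $LK_{\Fil}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:products} and Lemma \ref{lem:basechange}(b), the functor of Proposition \ref{prop:functor} preserves the products $G^m$ and $G^m\times K$. Apply it to the bar constructions of the group and of the action. The natural maps $K\to(LK_{\Fil})^u$ show that the result extends the given action.
\end{proof}

\begin{example}\label{ex:SO3}
Let $\Lambda=\Z$ and $G=SO(3)$. Then the multiplication does not extend to a map $G_{\Fil}\times_\Theta G_{\Fil}\to LG_{\Fil}$. Indeed, the filtered complex $C^\bullet(G)$ is $\Z\oplus\Z/2[-2]\oplus\Z[-3]$, with the summands in filtrations $0$, $2$ and $3$. Let $x$ generate $H^3(G,\Z)$. The classes of $H^3(G\times G,\Z)$ in tensor filtration $\leq3$ are spanned by $x\otimes1$ and $1\otimes x$. An extension would thus force $x$ to be primitive. But modulo $2$ we have $x=a^3$ with $a\in H^1(G,\mathbb F_2)$, and the coproduct of $a^3$ contains $a^2\otimes a+a\otimes a^2$.
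\end{example}

\section{The Filtered Circle before Affinization}

For the circle the group structure can be made explicit, without applying $L$.

\subsection{The filtered integers}

\begin{construction}
For a finite set $P\subset\Z^m$, let $F_n\subset\Lambda^P$ be spanned by the functions $\binom{x}{\alpha}=\prod_i\binom{x_i}{\alpha_i}$ with $|\alpha|\leq n$. These polynomials are a $\Z$-basis of the integer-valued polynomials of degree $\leq n$. So the filtration is multiplicative, and is preserved by affine maps $\Z^m\to\Z^{m'}$. Put $P_F=\langle\bigoplus_nF_nt^n\rangle$.

Suppose that $P\subset\N^m$ is closed under decreasing coordinates. By triangularity the $\binom x\alpha$ with $\alpha\in P$ are a basis of $\Lambda^P$, and the others vanish on $P$. In particular, for finite intervals $I_1,\dots,I_m\subset\Z$, the stack $(\prod I_i)_F$ is the product over $\Theta$ of the $(I_i)_F$. We define
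\[
\Z_{\Fil}=\colim_r\,[-r,r]_F,\qquad \N_{\Fil}=\colim_r\,[0,r]_F .
\]
The $m$-th power of $\Z_{\Fil}$ is the colimit of the $P_F$ over all finite $P\subset\Z^m$, and so is functorial in $\Z^m$. Hence $\Z_{\Fil}$ is an abelian group over $\Theta$, with submonoid $\N_{\Fil}$. We put $\SF=B\Z_{\Fil}$. It is a filtered abelian group stack with underlying group stack $B\Z=S^1$.
\end{construction}

\subsection{Comparison with the simplicial circle}

\begin{theorem}\label{thm:circle}
There is a pinching equivalence $(\Delta^1/\partial\Delta^1)_{\Fil}\to\SF$ which extends the usual equivalence of underlying stacks.
\end{theorem}

\begin{proof}
The $\N_{\Fil}$-module $\Z_{\Fil}$ is the increasing union of the translates of $\N_{\Fil}$ by negative integers, each free of rank one. Hence the bar construction $B(\Z_{\Fil},\N_{\Fil},\Theta)$ is $\Theta$. This bar construction is the fibre of $B\N_{\Fil}\to B\Z_{\Fil}$, so that map is an equivalence.

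For $r\geq1$, let $B_r$ be the finite simplicial subset of the nerve of $\N$ whose $m$-simplices are the $(a_1,\dots,a_m)$ with $\sum a_i\leq r$. Give it the filtration $F$ by polynomial degree. Then $B\N_{\Fil}=\colim_r(B_r)_F$. Also $B_1=\Delta^1/\partial\Delta^1$, and its filtration is the canonical one. It now suffices to check the hypotheses of Theorem \ref{thm:invariance} for $B_1\subset B_r$.

Taking partial sums identifies the simplices with $\sum a_i=r$ with the simplices of $\Delta^r$ that contain both end vertices. So $B_r$ is obtained from $B_{r-1}$ by attaching $\Delta^r$ along the union of its first and last faces. This union is contractible for $r\geq2$. Thus $B_1\subset B_r$ is a weak equivalence.

Let $Q_n^m$ be the free $\Lambda$-module on the $\binom x\alpha$ with $\alpha\in\N^m$ and $|\alpha|=n$. Vandermonde's identity $\binom{x+y}{a}=\sum_i\binom xi\binom y{a-i}$ makes $Q_n^\bullet$ a cosimplicial module, and
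\[
F_nC^\bullet(B_r)=\bigoplus_{j\leq\min(n,r)}Q_j^\bullet .
\]
Restriction to $B_1$ is the projection to the summands with $j\leq1$. The complex $NQ_n$ has a basis indexed by the compositions of $n$. Its differential is the signed sum of all ways to cut one part in two. A composition is a subset of the $n-1$ possible cuts. So, up to a shift, $NQ_n$ is the augmented cochain complex of a simplex with $n-1$ vertices. It is contractible for $n\geq2$, which finishes the proof.
\end{proof}

\begin{remark}\label{rem:MRT}
Over $\Z$, the group $\mathsf H$ is the spectrum of the Rees algebra of the integer-valued polynomials \cite[\S6.4.1 and Proposition 6.3.3]{MRT}. Restriction of polynomials to intervals defines a homomorphism $\Z_{\Fil}\to\mathsf H$. For a $\Lambda[t]$-algebra $R$, the functions on $B\mathsf H\times_\Theta\Spec R$ are $\Tot(R\otimes\bigoplus_nQ_n^\bullet)$, and $\bigoplus_{n\geq2}Q_n^\bullet$ is contractible. So $\SF\to B\mathsf H$ induces an equivalence on functions after every base change. For affine $X$ we conclude that $\bMap_\Theta(\SF,X)$ is the filtered loop space of \cite{MRT}, compatibly with the actions.
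\end{remark}

\section{The HKR Theorem for Artin Stacks}

In this section $X$ is an Artin stack over $k$, $K$ is a finite simplicial set, and $H=H^*(K,\Lambda)$. Cotangent complexes are relative to $k$.

\subsection{The filtered mapping stack}

\begin{proposition}\label{prop:Artin}
The stack $\bMap_\Theta(K_{\Fil},X)$ is Artin. It is affine over $\Theta_k$ if $X$ is affine.
\end{proposition}

\begin{proof}
We may pull back to $\mathbb A^1_k$. The functor of points is then $R\mapsto\Tot X(R\otimes_{\Lambda[t]}\cR^\bullet)$.

Each term is a Weil restriction along a finite free algebra. Such a Weil restriction preserves limits and takes affine spaces to affine spaces, so it preserves affine schemes. It preserves their smoothness by the infinitesimal criterion. By Lemma \ref{lem:lift}(a), it takes the family of finite unions of members of an atlas to a covering family. By induction on $n$, it therefore preserves $n$-representable morphisms and their smoothness. So each term is Artin, and is affine if $X$ is.

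It remains to see that the totalization is a finite limit. Put $\Psi(E)=X(R\otimes_{\Lambda[t]}E)$ for discrete finite $\Lambda[t]$-algebras $E$. Then $\Psi(0)=*$, and $\Psi$ preserves pullbacks along surjections by Proposition \ref{prop:excisive}. Let $M^j\cR$ be the $j$-th matching object, the limit over the surjections $[j]\to[i]$ with $i<j$. The map $\cR^j\to M^j\cR$ is surjective \cite[X.4.9]{BoK}, with kernel $N^j\cR$.

Let $\Sigma$ be a set of surjections out of $[m]$ which is closed under composition with further surjections. We claim that $\Psi$ preserves $\lim_\Sigma\cR$. If $\Sigma$ is not empty, choose $v\colon[m]\to[j]$ in $\Sigma$ with $j$ maximal. Then
\[
\lim\nolimits_\Sigma\cR=\cR^j\times_{M^j\cR}\lim\nolimits_{\Sigma\setminus v}\cR ,
\]
and the same formula holds for homotopy limits. As $M^j\cR$ is itself a limit over a subset of $\Sigma\setminus v$ of the same kind, the claim follows by induction on the size of $\Sigma$.

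In particular $\Psi$ preserves matching objects. For $m>\dim K$ we have $\cR^m=M^m\cR$, so the $m$-th matching map of $\Psi(\cR^\bullet)$ is an equivalence. Hence $\Tot=\Tot_{\dim K}$, which is a finite limit.
\end{proof}

For a quasi-coherent complex $E$ on $X$, let $\bV(E)\to X$ be the stack with fibre $\Map_R(x^*E,R)$ over $x\in X(R)$. By definition $T[-d]X=\bV(\LL_X[d])$. We put $\bT_HX=\bMap_{B\Gm}(\Spf H,X)$, and $\cL_{\Fil}X=\bMap_\Theta(\SF,X)$.

\begin{theorem}\label{thm:geometric}
Statements (i) and (ii) of Theorem \ref{thmB} hold.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basechange}(a) we may replace $K_{\Fil}$ by $LK_{\Fil}$. So the mapping stack is a functor of the homotopy type of $K$, by Proposition \ref{prop:functor}. It is Artin by Proposition \ref{prop:Artin}. Mapping stacks commute with base change, so its underlying stack is $\bMap(K,X)$. Its associated graded is $\bT_HX$ by Proposition \ref{prop:gr}.

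For $K=S^d$, the algebra $H^\Delta$ is the trivial square-zero extension of $\Lambda$ by $\mathsf{DK}(\Lambda,d)$. The fibre of $\bT_HX$ over $x\in X(R)$ is then
\[
\Tot\Map_R\big(x^*\LL_X,R\otimes\mathsf{DK}(\Lambda,d)\big)\simeq\Map_R(x^*\LL_X,R[-d]).
\]
So $\bT_HX=T[-d]X$, with linear functions in weight $d$.

By Theorem \ref{thm:circle}, the filtered mapping stack of the circle is $\cL_{\Fil}X$. On it $\SF$ acts by translation. The assertion for $G$ follows from Corollary \ref{cor:groups}.
\end{proof}

\subsection{The filtration on functions}

On a general stack, cohomology need not commute with inverting $t$. The next proposition shows that this causes no difficulty here.

\begin{proposition}\label{prop:exhaustive}
Let $Y=\bMap_\Theta(K_{\Fil},X)$. For every $d\geq0$, restriction along $j\colon Y^u\to Y$ is an equivalence $R\Gamma(Y,\cO(d))\simeq\cO(Y^u)$.
\end{proposition}

\begin{proof}
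Let $\mu\colon\Theta\times\Theta\to\Theta$ be the multiplication $t=su$. Let $q\colon Y'=\mu^*Y\to Y$ be the projection. Over a $\Lambda[t]$-algebra $R$, the fibre of $\mu$ is $\langle R[s,u]/(su-t)\rangle$, with $s$ and $u$ in degrees $1$ and $-1$. Its ring of functions is $R$. Hence
\[
q^*\colon R\Gamma(Y,\cO(d))\longrightarrow R\Gamma(Y',q^*\cO(d))
\]
is an equivalence. The loci $u=1$ and $s=1$ give two sections $\sigma_0$ and $\sigma_1$ of $q$, which agree on $Y^u$. Both $\sigma_0^*$ and $\sigma_1^*$ are inverse to $q^*$, so they are homotopic.

The inclusion of bigraded cosimplicial algebras
\[
\sum_nF_n\,(su)^n\,\Lambda[s,u]\ \subset\ \sum_nF_n\,s^n\,\Lambda[s,u]
\]
gives a map $\mathrm{pr}_1^*K_{\Fil}\to\mu^*K_{\Fil}$, and so a map $h\colon Y'\to Y$ over $\mathrm{pr}_1$. We have $h\sigma_0=\mathrm{id}$. Since $h\sigma_1$ lies over the open point of $\Theta$, it equals $j\pi$ for some $\pi\colon Y\to Y^u$, and $\pi j=\mathrm{id}$.

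Consider the map $u^dh^*\colon R\Gamma(Y,\cO(d))\to R\Gamma(Y',q^*\cO(d))$. Composing it with $\sigma_0^*\simeq\sigma_1^*$ gives $\mathrm{id}\simeq t^d\pi^*j^*$. Also $j^*t^d\pi^*\simeq\mathrm{id}$. So $j^*$ is an equivalence.
\end{proof}

We next compute the graded pieces for spheres. For $\Sym^j$ of nonconnective modules see \cite[\S3]{BM} and \cite[\S4]{Rak}; recall that $\wedge^jE[j]=\Sym^j(E[1])$. The following facts are familiar in characteristic zero (compare \cite[\S1.2]{PTVV}).

\begin{lemma}\label{lem:forms}\hfill
\begin{enumerate}[(a)]
\item If $E$ is bounded below, the functions on $\bV(E)$ which are homogeneous of degree $j$ in $E$ are $R\Gamma(X,\Sym^jE)$.
\item $R\Gamma(X,\wedge^j\LL_X)\simeq\lim_{\Spec A\to X}\wedge^j\LL_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Evaluation on points gives a natural map from $R\Gamma(X,\Sym^jE)$ to these functions. By descent we may assume that $X=\Spec R$. Let $E$ be $(-c)$-connective, and argue by induction on $c$. For $c=0$ we have $\bV(E)=\Spec\Sym E$.

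For $c>0$, choose a sum $P$ of copies of $R[-c]$ and a map $P\to E$ surjective on $\pi_{-c}$. Let $E'$ be its cofibre. For every $R$-algebra $R'$ we have $\pi_0\Map(P,R')=0$, so $\bV(E')\to\bV(E)$ is an epimorphism. Its nerve is $\bV(E^\bullet)$, where $E^m\simeq E'\oplus P[1]^{\oplus m}$ is $(1-c)$-connective. Now $E=\Tot E^\bullet$ is a finite totalization. The functor $\Sym^j$ is $j$-excisive in Goodwillie's sense, and so preserves finite totalizations \cite[\S3]{BM}. The claim follows from the case of the $E^m$.

(b) The claim holds for disjoint unions of affine schemes, and the right side satisfies descent. By induction on the geometricity of $X$, it suffices to prove descent for the left side along the nerve $U_\bullet$ of a smooth atlas. The transitivity triangle gives a finite filtration of $\wedge^j\LL_{U_\bullet}$ with graded pieces $\wedge^a\LL_X\otimes\wedge^b\LL_{U_\bullet/X}$, where $a+b=j$. So it suffices to show, for every quasi-coherent $E$ on $X$, that
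\[
\Tot R\Gamma(U_\bullet,E\otimes\wedge^b\LL_{U_\bullet/X})
\]
is $R\Gamma(X,E)$ for $b=0$ and vanishes for $b>0$. This can be checked after base change to affine schemes over $X$, and \'etale locally on them. There the atlas has a section. Its augmented nerve is then split, and the claim is clear.
\end{proof}

\begin{theorem}\label{thm:functions}
Statement (iii) of Theorem \ref{thmB} holds.
\end{theorem}

\begin{proof}
The filtered algebra is $\cO_{\Fil}(\bMap_\Theta(K_{\Fil},X))$. By Proposition \ref{prop:exhaustive}, $F^j=\cO(\bMap(K,X))$ for $j\leq0$. The graded pieces are given by Theorem \ref{thm:geometric} and Lemma \ref{lem:forms}(a).
\end{proof}

\subsection{Fixed points and de Rham cohomology}

\begin{definition}
Put $\HH_{\Fil}(X)=\cO_{\Fil}(\cL_{\Fil}X)$ and $\HC_{\Fil}(X)=\cO_{\Fil}([\cL_{\Fil}X/\SF])$. Restriction to $t=1$ maps the underlying object of the latter to $\HC(X)$. Let $\DR^{\geq j}(A/k)$ be the $j$-th step of the Hodge filtration on the Hodge-completed derived de Rham complex, with graded pieces $\wedge^i\LL_A[-i]$ for $i\geq j$. As in \cite[\S6.1]{MRT}, $\DR^{\geq j}(X/k)$ is the limit of these over all $\Spec A\to X$.
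\end{definition}

\begin{theorem}\label{thm:cyclic}
Statement (iv) of Theorem \ref{thmB} holds. For affine $X$, the filtered complex $\HC_{\Fil}(X)$ is that of \cite{MRT,Rak}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:circle}, $\mathbb T=\cO_{\Fil}(\SF)$ is the Postnikov filtration on the cochains of the circle. As a graded module it is $\Lambda[t]\oplus t\Lambda[t][-1]$. For every $Y\to\Theta$ we have $\cO_{\Fil}(\SF\times_\Theta Y)\simeq\mathbb T\otimes\cO_{\Fil}(Y)$. For affine $Y$ this follows from Lemma \ref{lem:basechange}, and in general by taking limits. Therefore
\begin{equation}\label{eq:cobar}
\HC_{\Fil}(X)\simeq\Tot\big(\mathbb T^{\otimes\bullet}\otimes\HH_{\Fil}(X)\big).
\end{equation}
So $F^j\HC_{\Fil}(X)$ is the limit of a natural tower with layers $F^{j+i}\HH(X)[-2i]$, for $i\geq0$.

Let $X=\Spec A$. Suppose first that $k$ is discrete and $A$ is a finitely generated polynomial algebra. By Theorem \ref{thm:functions}, and since the filtration is complete (Proposition \ref{prop:complete} below), $\HH_{\Fil}(X)$ is a Postnikov filtration. So is each term of the cosimplicial object in \eqref{eq:cobar}. The Postnikov filtration functor is fully faithful. Hence this cosimplicial object is determined, naturally in $k\to A$, by the usual circle action on $\HH(X)$. The same is true of the corresponding objects in \cite{MRT,Rak}. All of them commute termwise with sifted colimits in $k\to A$, because $\HH$ and the $\wedge^j\LL$ do. So they agree for all $k\to A$. By \cite[Theorem 1.2.1 and Proposition 1.2.4]{Rak} we get $\gr^j\HC_{\Fil}(\Spec A)\simeq\DR^{\geq j}(A/k)[2j]$.

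For general $X$, the map $\gr^j\HC_{\Fil}(X)\to\lim_{\Spec A\to X}\gr^j\HC_{\Fil}(\Spec A)$ is an equivalence on each layer of the tower, by Lemma \ref{lem:forms}(b). This identifies the graded pieces.

Finally let $X$ be a classical local complete intersection over a discrete $k$. For $\Spec A$ smooth over $X$, the complex $\wedge^i\LL_A$ lies in homological degrees $\leq i$. By smooth descent, so does $R\Gamma(X,\wedge^i\LL_X)$. Hence $\HH(X)/F^m$ lies in degrees $\leq2m-2$. The cofibre of $F^j\HC_{\Fil}(X)\to\HC(X)$ is the limit of a tower with layers $(\HH(X)/F^{j+i})[-2i]$. It therefore lies in degrees $\leq2j-2$, and its colimit as $j\to-\infty$ vanishes.
\end{proof}

\section{Applications and Complements}

\subsection{Examples and convergence}\label{sec:examples}

\begin{example}
Let $G$ be a smooth group scheme, not necessarily affine, with Lie algebra $\mathfrak g$. For $X=BG$, Theorem \ref{thmB} degenerates the derived stack of $G$-local systems on $K$ to a stack depending only on $G$ and $H$. For the circle, $[G/G]$ degenerates to $[\mathfrak g/G]$. For the $2$-torus, Proposition \ref{prop:products} shows that the derived stack of commuting pairs in $G$ degenerates to $T[-1][\mathfrak g/G]$, that of commuting pairs in $\mathfrak g$. This holds over $\Z$, equivariantly for $\SF\times_\Theta\SF$.

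For $G=\Z/2$ over $\Q$ we have $\HH(X)=\Q^2$, while the Hodge cohomology is $\Q$. So no filtration on $\HH(X)$ with the HKR graded pieces can be both exhaustive and complete.
\end{example}

Write $A_K$ for the graded $k[t]$-algebra $\cO_{\Fil}(\bMap_\Theta(K_{\Fil},\Spec A))$. It corepresents the functor $R\mapsto\Tot\Map_k(A,R\otimes_{\Lambda[t]}\cR^\bullet)$. We say that the spectral sequence of $A\otimes K$ \emph{degenerates} if $t$ is injective on $\pi_*A_K$. For a complete filtration this is equivalent to the vanishing of all differentials.

\begin{proposition}\label{prop:complete}
The filtration on $A\otimes K$ is complete. If $K$ is connected and $A$ is smooth over $k$, its spectral sequence degenerates.
\end{proposition}

\begin{proof}
Choose $d\geq1$ with $d\geq\dim K$. As $\Lambda$ is principal, $\Tot\cR^\bullet\simeq\bigoplus_jH^j[-j]\otimes t^j\Lambda[t]$ as a graded module. For a polynomial algebra $A$ the filtration is therefore split. Its associated graded is $A^{\otimes\pi_0K}\otimes\Sym M$, where $M$ is a sum of duals of the $H^j[-j]$, in weights $1\leq j\leq d$. The module $M$ is $1$-connective, because $H^1$ is torsion free. So $F^n$ is $\lceil n/d\rceil$-connective. This bound passes to sifted colimits in $A$, which proves completeness.

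Let $K$ be connected and choose a vertex. For an \'etale map $A\to A'$, consider $A'\otimes_AA_K\to A'_K$. It is an equivalence after inverting $t$, since $K$ is connected. It is an equivalence modulo $t$, since each level of $H^\Delta$ is a nilpotent thickening of $\Lambda$. So it is an equivalence. As \'etale maps are flat, injectivity of $t$ passes from polynomial algebras to smooth ones.
\end{proof}

\subsection{When the filtration splits}\label{sec:split}

We now prove Theorem \ref{thmC}. So $k=\Lambda$ is a field and $K$ is connected. The implication (i)$\Rightarrow$(ii) is clear.

Assume (iii). If $\widetilde H^*(K,k)=0$, then $A_K=A[t]$. In characteristic zero, $A_K$ corepresents $R\mapsto\Map(A,R\otimes_{k[t]}\Tot\cR^\bullet)$, with maps taken in commutative dg algebras (cdgas). The filtered cdga $\Tot\cR^\bullet$ is the Postnikov filtration of the cochains of $K$. If $K$ is formal, it is therefore the split algebra $H[t]$. In both cases (i) follows.

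The implication (ii)$\Rightarrow$(iii) is the content of Propositions \ref{prop:charp} and \ref{prop:char0}.

\begin{proposition}\label{prop:charp}
Let $k$ have characteristic $p$, and suppose that $\widetilde H^*(K,k)\neq0$. Let $A=k\oplus V$ be the trivial square-zero extension by $V=k[m]$. For $m$ large, the spectral sequence of $A\otimes K$ does not degenerate.
\end{proposition}

\begin{proof}
Everything is graded by the degree in $V$. We have $A\otimes K=|A^{\otimes K_\bullet}|$. Its part of degree $p$ in $V$ is built from one shifted copy of $V^{\otimes p}$ for each nondegenerate $p$-element subset of some $K_q$. So the total dimension of its homotopy is at most $c$, the number of nondegenerate simplices of $K^p$. This bound does not depend on $m$. If the spectral sequence degenerates, it also holds for $A_H=A_K/t$.

The ring $A_H$ corepresents $R\mapsto\Tot\Map(A,R\otimes H^\Delta)$. Choose $0\neq\eta\in H^d$ with $d$ maximal, so that $\eta^2=0$. Put $B=\Sym(V[d])$. The tautological map $V\to B[-d]$ is a cosimplicial map from $V$ to the square-zero ideal $B\otimes\mathsf{DK}(k\eta,d)$ of $B\otimes H^\Delta$. It extends to $A$, and so defines $\rho\colon A_H\to B$. Conversely, composing the universal map out of $A$ with a graded linear retraction $H\to k\eta$ gives $V\to A_H[-d]$, hence $\iota\colon B\to A_H$. The composite $\rho\iota$ is the identity on $V[d]$, hence on $B$. As $\iota$ respects the degree in $V$, degeneration implies
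\[
\dim\pi_*\Sym^p(k[n])\leq c\qquad\text{for }n=m+d.
\]

The left side tends to infinity with $n$, by a classical computation which we recall. It is the dimension of the reduced homology of $Y/\Sigma_p$, where $Y=(S^n)^{\wedge p}$. Off the diagonal $S^n\subset Y$, stabilizers have order prime to $p$. So the chains of the pair $(Y/\Sigma_p,S^n)$ are the homotopy orbits of the chains of $(Y,S^n)$. For $n\geq 2$ the latter have homology $k$ in degrees $n+1$ and $np$ only, with trivial action in degree $n+1$. Hence
\[
\pi_i\Sym^p(k[n])\simeq H_{i-n-1}(\Sigma_p,k)\qquad\text{for }n+2\leq i<np.
\]
Since $p$ divides $p!$, the homology of $\Sigma_p$ is nonzero in infinitely many degrees.
\end{proof}

In characteristic zero we need the height zero case of the Nullstellensatz of \cite{BSY}. We include its short proof.

\begin{lemma}\label{lem:field}
Every nonzero cdga $B$ over $\Q$, possibly unbounded, maps to $E[\beta^{\pm1}]$ for some field $E$, where $\beta$ has degree $2$.
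\end{lemma}

\begin{proof}
Replace $B$ by $B[\beta^{\pm1}]$, and let $x$ be a homogeneous class. If $x$ is not nilpotent, invert it. Otherwise adjoin a free generator $y$ with $dy=x$. The result is nonzero. Indeed, for $x$ even, $B[y]$ is the cone of a map which is not invertible. For $x$ odd, $B$ is an extension of $B[y]$ by a shift of $B[y]$.

Filtered colimits of nonzero cdgas are nonzero. Iterating transfinitely, we reach a nonzero cdga in which every homogeneous class is zero or invertible. Odd classes square to zero, so its homotopy is $E[\beta^{\pm1}]$ for a field $E$. It receives an equivalence from $E[\beta^{\pm1}]$, since $E$ is ind-\'etale over a polynomial $\Q$-algebra.
\end{proof}

\begin{proposition}\label{prop:char0}
Let $k$ have characteristic zero. Let $A$ be the ring $H$ with zero differential, regraded so that $H^i$ sits in homological degree $i$. If the spectral sequence of $A\otimes K$ degenerates, then $K$ is rationally formal.
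\end{proposition}

\begin{proof}
By flat base change we may assume that $k=\Q$. The homotopy of $C_t=\Tot\cR^\bullet$ is the free $\Q[t]$-module $H[t]$. The cdga $C_t/t$ is equivalent to $H$, because its part of degree $n$ has cohomology only in degree $n$. The universal map out of $A$ extends to a map of $A_K$-algebras
\[
\varphi\colon A_K\otimes A\longrightarrow A_K\otimes_{\Q[t]}C_t .
\]
A homogeneous basis of $H$ gives bases on both sides, and so a matrix with entries in $\pi_*A_K$. Its even-to-even and odd-to-odd blocks have entries of even degree. Let $\delta$ be the product of their determinants. The other entries have odd degree and generate a nilpotent ideal. Hence $\varphi$ is an equivalence after inverting $\delta$.

Sending $x\in H^i$ to $\beta^ix$ defines a map of cdgas $A\to\Q[\beta]\otimes H$. It is classified by a map $A_K\to\Q[\beta]$ which kills $t$ and sends $\delta$ to a power of $\beta$. So $\delta$ is not nilpotent. By degeneration, $t\delta$ is not nilpotent either. Lemma \ref{lem:field} gives a map $A_K[(t\delta)^{-1}]\to P=E[\beta^{\pm1}]$. Over $P$, the map $\varphi$ becomes an equivalence of cdgas
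\begin{equation}\label{eq:periodic}
P\otimes H\cong P\otimes A\simeq P\otimes C^*(K,\Q).
\end{equation}

To remove $P$ we use the obstruction theory for formality \cite{HS,Kad}. Let $(H,m_2,m_3,\dots)$ be a minimal $C_\infty$-model of $C^*(K,\Q)$, and let $\partial=[m_2,-]$ be the Harrison differential. If $K$ is not formal, the model can be chosen so that, for some $r\geq3$, we have $m_i=0$ for $2<i<r$ and $m_r$ is not a coboundary. Since $P$ is a graded field, \eqref{eq:periodic} gives a $P$-linear $C_\infty$-isomorphism
\[
f=(f_1,f_2,\dots)\colon(P\otimes H,m_2)\longrightarrow(P\otimes H,m_2,m_r,\dots).
\]
Precomposing with the algebra automorphism $f_1^{-1}$, we may assume that $f_1=\mathrm{id}$.

Suppose that $f_i=0$ for $1<i<j$, where $j\leq r-1$. The equation for $f$ in arity $j+1$ reads $\partial f_j=\pm m_{j+1}$. If $j<r-1$, then $f_j$ is a cocycle, so $\exp(-f_j)$ is a $C_\infty$-automorphism of the source. Precomposing with it kills $f_j$. By induction we reach $m_r=\pm\partial f_{r-1}$. Applying a graded $\Q$-linear retraction $P\to\Q$ shows that $m_r$ is a coboundary over $\Q$. This is a contradiction.
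\end{proof}

\end{document}
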